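\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcounter{counter1}
\newtheorem{lemma}[counter1]{Lemma}
\newtheorem{theorem}[counter1]{Theorem}
\newtheorem{corollary}[counter1]{Corollary}
\newtheorem{proposition}[counter1]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[counter1]{Remark}
\newtheorem{definition}[counter1]{Definition}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\newcommand{\high}{\textbf}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\Cv}{\mathsf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
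\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{The round complexity of combinatorial refinement\\ on circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.} Let $r(n)$ be the largest number of rounds that the 2-dimensional Weisfeiler-Leman algorithm needs to stabilize on a circulant graph of order $n$. Kluge proved $r(n)=\cO(d(n)\log n)$, where $d(n)=\prod_{p^a\|n}(a+1)$ counts the divisors of $n$. We replace $d(n)$ by $D(n)=\prod_{p^a\|n}\min\{a+1,3^{a/3}\}$ and $\log n$ by the logarithm of the radical of $n$. We also obtain the optimal bound $r(n)=\Theta(\log n)$ for prime powers and for almost all $n$.

We then show that no polylogarithmic bound holds for all $n$. For infinitely many $n$ our upper bound is attained up to a polylogarithmic factor, and the maximum of $r(n)$ over $n\leq N$ is $3^{(1/3+o(1))\ln N/\ln\ln N}$. Moreover, $r(n)$ is polylogarithmic precisely when $d(n)$ is.

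\tableofcontents

\section{Introduction}
The \high{2-dimensional Weisfeiler-Leman algorithm} (2-WL) \cite{WL68} colors the ordered pairs of vertices of a graph. Graphs in this paper have no loops and may be directed. At the start, the color of $(x,y)$ records whether $x=y$ and which edges join $x$ and $y$. In one round, $(x,y)$ receives a new color consisting of its old color and the multiset, over all vertices $z$, of the pairs formed by the colors of $(x,z)$ and $(z,y)$. The algorithm has stabilized after $r$ rounds if round $r+1$ does not split any color class.

The number of rounds governs the parallel complexity of the method, since $r$ rounds can be carried out by threshold circuits of polynomial size and depth $\cO(r)$ \cite{GV06}. On arbitrary graphs of order $n$ the worst case is $\Theta(n)$. The lower bound is due to F\"urer \cite{Fu01}, and the upper bound to D\"oring and Neuen \cite{DN26}, who improved the bound $\cO(n\log n)$ of Lichter, Ponomarenko and Schweitzer \cite{LPS19}.

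A \high{circulant graph} is a Cayley graph $\Cay(\Z_n,S)$, with an edge from $x$ to $x+s$ for all $x\in\Z_n$ and $s\in S$, where $S\subseteq\Z_n\setminus\{0\}$. Let $r(n)$ be the maximal number of rounds until stabilization on such a graph. Kluge \cite{Kl22} showed that
$$r(n)=\cO(d(n)\log n),$$
where $d(n)$ is the number of divisors of $n$. To our knowledge this is the best previous bound. It gives $\cO(\log^2n)$ for prime powers, and Kluge deduced $\cO(\log^{2+\epsilon}n)$ for almost all $n$ (that is, for a set of density one). Cycles need about $\log n$ rounds, and we know of no better lower bound in the literature.

We write $\log$ for the binary logarithm, $\rad(n)$ for the product of the primes dividing $n$, and $\Omega(m)$ for the number of prime factors of $m$ counted with multiplicity. Put
$$D(n):=\prod_{p^a\|n}\min\{a+1,\,3^{a/3}\},\qquad \lambda(n):=\sum_{p\mid n}\bigl(1+\Omega(p-1)\bigr).$$
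Then $D(n)\leq d(n)$ and $\lambda(n)\leq2\log\rad(n)$. For squarefree $n$ we have $D(n)=d(n)^{0.528\ldots}$.

\begin{theorem}\label{upper}
For all $n\geq2$ we have $r(n)=\cO(\log n+D(n)\lambda(n))$. In particular $r(n)=\cO(D(n)\log\rad(n))$.
\end{theorem}

\begin{corollary}\label{logn}
We have $r(n)=\Theta(\log n)$ for prime powers $n$, and also for almost all $n$.
\end{corollary}

One might hope that $\cO(\log n)$ rounds, or at least polylogarithmically many, are enough for every $n$. This is false, and the unusual looking factor $D(n)$ cannot be avoided.

\begin{theorem}\label{lower}\leavevmode
\begin{itemize}
\item[(a)] Let $k$ be sufficiently large, let $\ell\geq k$ be a prime and let $n$ be a product of $k$ distinct primes congruent to $1$ modulo $\ell$. Then 2-WL needs at least $D(n)/k^{35}$ rounds on some undirected circulant graph of order $n$.
\item[(b)] There is a constant $c>0$ such that $r(n)\geq c\,(d(n)\log n)^{1/8}$ for all sufficiently large $n$.
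\end{itemize}
\end{theorem}

For the orders in part (a), Theorem \ref{upper} is thus tight up to a factor polylogarithmic in $n$. Part (b) and Theorem \ref{upper} show that, along any sequence of orders, $r(n)$ is polylogarithmic if and only if $d(n)$ is. We also determine the worst case, including the constant in the exponent:

\begin{theorem}\label{maxorder}
As $N\to\infty$,
$$\max_{n\leq N}r(n)=3^{\left(\frac13+o(1)\right)\frac{\ln N}{\ln\ln N}}.$$
The lower bound is attained by undirected graphs of squarefree order.
\end{theorem}

For comparison, the maximum of $d(n)\log n$ over $n\leq N$ is $2^{(1+o(1))\ln N/\ln\ln N}$, and $3^{1/3}=1.442\ldots$. Our results do not determine $r(n)$ up to a polylogarithmic factor for every single $n$. Note also that the lower bounds concern stabilization on one graph, not the time needed to distinguish two graphs.

All proofs use a basis of the group ring $\C[\Z_n]$ that consists of Dirichlet characters placed on sections of $\Z_n$. We show that $\cO(\log n)$ rounds suffice to isolate every basis element that occurs in the input. From then on 2-WL behaves like a derivation system with three simple rules. We bound the depth of derivations by counting maximal antichains, and we construct inputs that force deep derivations.

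\paragraph{Related work.} We adopt from \cite{Kl22} the description of 2-WL by S-modules and the idea of first achieving invariance under multipliers. That the algebra generated by a coloring is reached in logarithmically many rounds is the idea behind the walk refinement of \cite{LPS19}. S-rings over cyclic groups were classified by Leung and Man \cite{LM98}, after Muzychuk \cite{Mu93} had described the rational ones by lattices of subgroups. We do not use these classifications, but Section \ref{extraction} can be read as a quantitative counterpart to them. The reduction modulo $p$ in Lemma \ref{ends} is modeled on the multiplier theorems of Schur and Wielandt \cite[Chapter IV]{Wi64}.

Wu, Ren and Ponomarenko \cite{WRP26} encoded a construction of Cai-F\"urer-Immerman type in circulant graphs whose order has many prime factors, and showed that the Weisfeiler-Leman \emph{dimension} of circulant graphs is unbounded. Our lower bounds also encode linear equations in such graphs, but with a different aim. Slow derivations from linear equations underlie the round lower bounds for higher-dimensional WL in \cite{BN23,GLNS25}. Long paths that avoid themselves were used to slow down bootstrap percolation by Hartarsky \cite{Ha18}.

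\paragraph{Organization of the paper.} Section \ref{prelim} introduces S-modules, the character basis and the three rules. Section \ref{uppersec} proves Theorem \ref{upper} and Corollary \ref{logn}. Section \ref{lowersec} constructs graphs with slow refinement and proves Theorems \ref{lower} and \ref{maxorder}.

\section{S-modules and characters}\label{prelim}
Let $n=\prod_pp^{a_p}\geq2$, and let $\nu_p$ be the $p$-adic valuation. We identify $G=\Z_n$ with $\prod_p\Z_{p^{a_p}}$. Its group of units is $\Gamma=\prod_p\Gamma_p$, and $\Gamma$ acts on $G$ by multiplication.

We regard $\C[G]$ as the space of functions on $G$, with the standard inner product. It has two products, the pointwise product $fg$ and the convolution $f*g$. We write $\one_T$ for the indicator function of $T\subseteq G$, and $\one_d$ for that of the subgroup of order $d$. So $\one_n$ and $\one_1$ are the units of the two products, and
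$$\one_d\one_e=\one_{\gcd(d,e)},\qquad \one_d*\one_e=\gcd(d,e)\,\one_{\lcm(d,e)}.$$

\begin{definition}
An \high{S-module} is the span of the indicator functions of the classes of a partition of $G$ in which $\{0\}$ is a class. The classes are its \high{basic sets}. Equivalently, an S-module is a subspace that contains $\one_1$ and $\one_n$ and is closed under pointwise products. The \high{refinement} $R(V)$ of an S-module $V$ is the smallest S-module containing $f*g$ for all $f,g\in V$.
\end{definition}

On $\Cay(G,S)$ the color of $(x,y)$ depends only on $y-x$, and the triangle counts of 2-WL are the values of the convolutions of the color classes. Hence the coloring after $t$ rounds corresponds to $V_t:=R^t(V_0)$, where $V_0$ is the smallest S-module containing $\one_S$ and $\one_{-S}$; see \cite[Section 3.1]{Kl22}. The sequence stabilizes at $V_\infty$, the smallest subspace that contains $V_0$ and is closed under both products.

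For a subspace $W$ let $\Pw(W)$ and $\Cv(W)$ be the unital algebras generated by $W$ under the pointwise product and under convolution. Put $\Phi(W):=\Pw(\Cv(W))$. By interpolation, $\eta\circ f\in\Pw(W)$ for every $f\in W$ and every map $\eta:\C\to\C$. The Fourier transform
$$\widehat f(y):=\sum_{x\in G}f(x)\prod_p\exp(2\pi i\,x_py_p/p^{a_p})$$
exchanges the two products up to scalars. Thus $\widehat{\Cv(W)}=\Pw(\widehat W)$ and $\widehat{\Pw(W)}=\Cv(\widehat W)$.

\begin{lemma}\label{phi}
If $V$ is an S-module, then $\Phi(V)$ is a $\Gamma$-invariant S-module and $R(V)\subseteq\Phi(V)\subseteq R^{\lceil\log n\rceil}(V)$.
\end{lemma}
\begin{proof}
The first inclusion is clear. The span of all convolutions of $k$ elements of $V$ grows strictly with $k$ until it equals $\Cv(V)$, so it equals $\Cv(V)$ for $k\geq n$. For $k=2^t$ this span lies in $R^t(V)$, which gives the second inclusion.

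The algebra $\Pw(\widehat V)$ consists of the functions that are constant on the common level sets of the $\widehat{\one_T}$, where $T$ runs over the basic sets. For $u\in\Gamma$, the number $\widehat{\one_T}(uy)$ is the image of $\widehat{\one_T}(y)$ under a Galois automorphism that depends only on $u$. So $\Gamma$ permutes these level sets. Hence $\Cv(V)$ is $\Gamma$-invariant, and so is $\Phi(V)$.
\end{proof}

A \high{character} is a homomorphism $\chi=\prod_p\chi_p:\Gamma\to\C^\times$. Its \high{conductor} $\cond\chi$ is the least divisor $d$ of $n$ such that $\chi$ factors through $\Z_d^\times$. For $k\geq1$ the units congruent to $1$ modulo $p^k$ form a $p$-subgroup of $\Gamma_p$. For $k\geq2$ their $p$-th powers are exactly the units congruent to $1$ modulo $p^{k+1}$. This gives the following standard facts.

\begin{lemma}\label{conductor}
Let $c=\nu_p(\cond\chi)$. If the order of $\chi_p$ is prime to $p$, then $c\leq1$. If $c\geq2$ and $p\nmid m$, then $\nu_p(\cond\chi^m)=c$. If $c\geq4$, then $\nu_p(\cond\chi^p)=c-1$. Consequently, if $c\geq3$, then $p^{c-2}$ divides the order of $\chi$.
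\end{lemma}

\begin{definition}
A \high{pair} $(\chi,U)$ consists of a character $\chi$ and a divisor $U$ of $n$ with $\cond\chi\mid U$. Its \high{upper end} is $U$, its \high{lower end} is $L=U/\cond\chi$, and its \high{interval} is $[L,U]:=\{d: L\mid d\mid U\}$. Two pairs $(\chi,U)$ and $(\chi,U')$ with the same character are \high{equivalent} if $\nu_p(U)=\nu_p(U')$ for all $p\mid\cond\chi$.

We attach to a pair the function $b_{\chi,U}:=\bigotimes_p\beta_{\chi_p,\nu_p(U)}$, where $\beta_{\chi_p,j}$ is the following function on $\Z_{p^a}$, $a=a_p$. If $\chi_p=1$, it is the indicator function of the subgroup of order $p^j$. Otherwise it takes the value $\chi_p(u)$ at $p^{a-j}u$ for $u\in\Gamma_p$, and it vanishes on the elements whose order is not $p^j$.
\end{definition}

The characters of conductor at most $p^j$ form a basis of the functions on the elements of order $p^j$. Hence the $b_{\chi,U}$ form a basis of $\C[G]$, and those with $U\mid d$ span the functions supported on the subgroup of order $d$. We say that a pair \high{occurs} in $f$ if its coefficient in $f$ is non-zero, and that it occurs in a subspace if it occurs in one of its elements. Note that $b_{1,U}=\one_U$ and $b_{\chi,U}(ux)=\chi(u)b_{\chi,U}(x)$ for $u\in\Gamma$.

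Suppose that $\chi_p$ has conductor $p^c>1$. The sum $\sum_u\chi_p(u)\exp(2\pi iuy/p^j)$ over the units modulo $p^j$ vanishes unless $y=p^{j-c}y'$. In that case it is $p^{j-c}$ times a Gauss sum of a primitive character. This yields
\begin{equation}\label{fourier}
\widehat{\beta_{\chi_p,j}}=p^{j-c}\,\tau(\chi_p)\,\beta_{\bar\chi_p,\,a-j+c},\qquad\text{and so}\qquad\widehat{b_{\chi,U}}=L\,\tau(\chi)\,b_{\bar\chi,\,n/L}.
\end{equation}
Here $\tau(\chi_p)\neq0$ is the Gauss sum and $\tau(\chi)=\prod_p\tau(\chi_p)$. The formula also holds for $\chi_p=1$, with $c=0$ and $\tau(\chi_p)=1$. The \high{dual pair} $(\bar\chi,n/L)$ has lower end $n/U$, and duality preserves equivalence.

\begin{lemma}\label{products}
Let $\chi=\chi_1\cdots\chi_s$ be a product of characters. Let $e_0$ be the product of the primes that divide some $\cond\chi_i$ but not $\cond\chi$, and let $\mu$ be the M\"obius function.
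\begin{itemize}
\item[(i)] If all $(\chi_i,U)$ are pairs, then $b_{\chi_1,U}\cdots b_{\chi_s,U}=\sum_{e\mid e_0}\mu(e)\,b_{\chi,U/e}$.
\item[(ii)] If the pairs $(\chi_i,U_i)$ all have lower end $L$, and $U=L\cond\chi$, then $b_{\chi_1,U_1}*\dots*b_{\chi_s,U_s}$ is a non-zero multiple of $\sum_{e\mid e_0}\mu(e)e^{-1}\,b_{\chi,Ue}$.
\item[(iii)] For a pair $(\chi,U)$ with lower end $L$, the map $\pi_{\chi,U}(f):=L^{-1}\one_L*(\one_Uf)$ is an orthogonal projection. It sends $b_{\chi,U'}$ to $\frac{\gcd(U,U')}{U}\,b_{\chi,U}$ if $(\chi,U')$ is equivalent to $(\chi,U)$, and to $0$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
We check (i) one prime at a time. For $p\mid e_0$ the local product is the indicator function of the elements of order $p^j$, where $j=\nu_p(U)$, and this is $\beta_{1,j}-\beta_{1,j-1}$. For the other primes it is the local factor of $b_{\chi,U}$. Part (ii) follows from (i) and \eqref{fourier}.

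The map in (iii) is the orthogonal projection onto the functions that are supported on the subgroup of order $U$ and constant on the cosets of the subgroup of order $L$. Put $j=\nu_p(U)$ and $j'=\nu_p(U')$. If $\chi_p=1$, the local factor $\beta_{1,j'}$ is sent to $p^{\min(j,j')-j}\beta_{1,j}$. If $\chi_p\neq1$, then $\beta_{\chi_p,j'}$ is fixed for $j'=j$. It is killed by the pointwise product for $j'>j$, and by the convolution for $j'<j$, as \eqref{fourier} shows.
\end{proof}

\begin{definition}
We consider three \high{rules} for deriving a pair from other pairs:
\begin{itemize}
\item[(T)] From a pair derive an equivalent pair.
\item[(P)] From $(\chi_1,U),\dots,(\chi_s,U)$ derive $(\chi_1\cdots\chi_s,U)$.
\item[(C)] From pairs with characters $\chi_1,\dots,\chi_s$ and common lower end $L$ derive the pair with character $\chi_1\cdots\chi_s$ and lower end $L$.
\end{itemize}
\end{definition}

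\begin{lemma}\label{rules}
Suppose that $(\chi,U)$, with lower end $L$, is derived by one of the rules. Let $V$ be an S-module containing $\one_U$, $\one_L$ and the functions of the premises. Then $b_{\chi,U}\in R(V)$ for (T) and (P), and $b_{\chi,U}\in R^{\lceil\log s\rceil+1}(V)$ for (C).
\end{lemma}
\begin{proof}
The projection $\pi_{\chi,U}$ maps $V$ into $R(V)$. Apply it to the function of the premise, to the pointwise product of the premises, or to their convolution, respectively. The convolution lies in $R^{\lceil\log s\rceil}(V)$. By Lemma \ref{products} and $\sum_{e\mid e_0}\mu(e)/e\neq0$, the result is a non-zero multiple of $b_{\chi,U}$.
\end{proof}

\section{The upper bound}\label{uppersec}
\subsection{Extracting the basis elements}\label{extraction}
In this section we show that all pairs occurring in an S-module can be isolated in $\cO(\log n)$ rounds. The main difficulty is to find their ends. For this we round Fourier coefficients modulo a power of $p$.

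\begin{lemma}\label{ends}
Let $V$ be a $\Gamma$-invariant S-module and let $(\chi,U)$ occur in $V$, with lower end $L$. Then $\one_U\in\Phi^2(V)$ and $\one_L\in\Phi^3(V)$.
\end{lemma}
\begin{proof}
Fix a prime $p\mid n$. Put $a=a_p$, $j=\nu_p(U)$ and $c=\nu_p(\cond\chi)$, and write $G=\Z_{p^a}\times Q$. We will find a divisor $J_p$ of $n$ with
\begin{equation}\label{Jp}
U\mid J_p,\qquad\nu_p(J_p)=j,\qquad\one_{J_p}\in\Phi^2(V).
\end{equation}
Then $\one_U=\prod_p\one_{J_p}\in\Phi^2(V)$.

Choose a basic set $T$ such that $(\chi,U)$ occurs in $\one_T$. Let $\kappa$ be the order of the stabilizer of $T$ in $\Gamma_p$, and put
$$F:=\kappa^{-1}\sum_{u\in\Gamma_p}\chi_p(u)\one_{uT}\in V.$$
Up to a non-zero scalar, $F$ consists of those terms of $\one_T$ whose character has $p$-component $\chi_p$. So $(\chi,U)$ occurs in $F$. In particular $F\neq0$, which forces $\chi_p$ to be trivial on the stabilizer. The sets $uT$ are basic sets, so any two are equal or disjoint. Hence every non-zero value of $F$ is a root of unity, and it equals $1$ if $\chi_p=1$.

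Write $F=\sum_{i=c}^a\beta_{\chi_p,i}\otimes g_i$ with $g_i\in\C[Q]$. If $\chi_p\neq1$, the values of $g_i$ are values of $F$. If $\chi_p=1$, each of them is a value of $F$ or a difference of two such values, and so lies in $\{0,\pm1\}$. In both cases \emph{every non-zero value of $g_i$ is a root of unity}.

Let $\Lambda$ be the ring obtained from the algebraic integers by inverting $|Q|$. Then $p$ is not a unit of $\Lambda$, so $p\Lambda$ contains no root of unity. The Fourier transform on $Q$ and its inverse preserve the functions with values in $\Lambda$. By \eqref{fourier},
$$\widehat F=\tau(\chi_p)\sum_{i=c}^ap^{i-c}\beta_{\bar\chi_p,a-i+c}\otimes\widehat{g_i}.$$
We claim that there is a map $\eta:\C\to\C$ such that the function $F'$ defined by $\widehat{F'}=\eta\circ\widehat F$ has the form
\begin{equation}\label{truncated}
F'=\sum_{i=c}^{j}\beta_{\chi_p,i}\otimes g_i'\qquad\text{with}\qquad g_j'\equiv g_j\pmod{p\Lambda}.
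\end{equation}

First let $\chi_p\neq1$. Let $\eta$ send $\tau(\chi_p)p^{j-c+1}\Lambda$ to $0$ and fix all other numbers. The summands of $\widehat F$ have disjoint supports, and the non-zero values of the functions $\beta$ are units of $\Lambda$. So $\eta$ has the effect of replacing by $0$ those values of $\widehat{g_i}$ that lie in $p^{j-i+1}\Lambda$. For $i>j$ these are all the values, and for $i=j$ the change lies in $p\Lambda$. This gives \eqref{truncated}.

Now let $\chi_p=1$. Let $\eta$ send each element of $\Lambda$ to a fixed representative of its class modulo $p^{j+1}\Lambda$. If $x$ has order $p^{a-k}$, then $\widehat F(x,y)=F_k(y)$, where $F_k:=\sum_{i\leq k}p^i\widehat{g_i}$. Therefore $F'=\sum_{k=0}^a\beta_{1,k}\otimes g'_k$, where
$$\widehat{g_0'}=\eta\circ F_0\qquad\text{and}\qquad p^k\widehat{g_k'}=\eta\circ F_k-\eta\circ F_{k-1}\quad(k\geq1).$$
For $k>j$ we have $F_k\equiv F_{k-1}$ modulo $p^{j+1}\Lambda$, so $g_k'=0$. For $k=j$ we get $p^j\widehat{g_j'}\equiv p^j\widehat{g_j}$ modulo $p^{j+1}\Lambda$. This gives \eqref{truncated} again.

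Let $J_p$ be the order of the subgroup generated by $\supp F'$. By \eqref{truncated} we have $\nu_p(J_p)\leq j$. Moreover $F'(p^{a-j},y)=g_j'(y)\neq0$ whenever $g_j(y)\neq0$. Since $(\chi,U)$ occurs in $F$, a pair with upper end $U/p^j$ occurs in $g_j$. So $g_j\neq0$, and $U/p^j$ divides the order of the subgroup of $Q$ generated by $\supp g_j$. It follows that $U\mid J_p$. Finally $F'\in\Cv(V)$, so $\one_{\supp F'}\in\Phi(V)$. The subgroup generated by $\supp F'$ is the support of the $n$-th convolution power of $\one_1+\one_{\supp F'}$. This proves \eqref{Jp}.

For the lower end, note that the dual pair $(\bar\chi,n/L)$ occurs in the $\Gamma$-invariant S-module $\Pw(\widehat V)$. By what we have shown, $\one_{n/L}\in\Pw\Cv\Pw\Cv\Pw(\widehat V)$. Transforming back gives $\one_L\in\Cv\Pw\Cv\Pw\Cv(V)\subseteq\Phi^3(V)$.
\end{proof}

\begin{proposition}\label{extract}
Let $V$ be an S-module and let $(\chi,U)$ occur in $V$, with lower end $L$. Then $\Phi^{24}(V)$ contains $b_{\chi,U}$ and all $\one_d$ with $d\in[L,U]$.
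\end{proposition}
\begin{proof}
Put $\Psi=\Phi^6$. We first show that $b_{\chi,U}\in\Psi(V)$. Lemma \ref{ends}, applied to $\Phi(V)$, shows that $\Phi^4(V)$ contains the functions $\one_{U'}$ and $\one_{L'}$ for the ends of every pair occurring in $V$.

Take an element of $V$ in which $(\chi,U)$ occurs, and let $f$ be the sum of its terms with character $\chi$. Then $f\in\Phi(V)$ by $\Gamma$-invariance. Let $f_0\neq0$ be the sum of the terms of $f$ that are equivalent to $(\chi,U)$. By Lemma \ref{products}(iii), inequivalent pairs with character $\chi$ have orthogonal functions, so $\langle f,f_0\rangle>0$. Hence $\langle f,b_{\chi,U'}\rangle\neq0$ for some pair $(\chi,U')$ occurring in $f_0$. By Lemma \ref{products}(iii) again, $\pi_{\chi,U'}(f)$ is a non-zero multiple of $b_{\chi,U'}$. Thus $b_{\chi,U'}\in\Phi^5(V)$, and rule (T) with Lemma \ref{rules} gives $b_{\chi,U}\in\Psi(V)$.

We now apply this result to other S-modules. It is enough to show that $\one_{U/p^s}\in\Psi^4(V)$ for all primes $p$ and $1\leq s\leq c:=\nu_p(\cond\chi)$, because every $d\in[L,U]$ other than $U$ is a greatest common divisor of such numbers. The case $d=U$ was settled above.

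By Lemma \ref{products}(i), the pair $(1,U/p)$ occurs in the pointwise power $b_{\chi,U}^{|\Gamma|}$. So $\one_{U/p}\in\Psi^2(V)$, which settles $s=1$.

For $s\geq2$ let $m$ be the largest divisor of $|\Gamma|$ prime to $p$. Put $t=\max(c-s-1,0)$ and $\psi=\chi^{mp^t}$. By Lemma \ref{conductor} we have $\cond\psi=p^{c'}e$, where $c'\in\{s,s+1\}$ and $e$ is squarefree and prime to $p$. The pair $(\psi,U)$ occurs in a pointwise power of $b_{\chi,U}$, so $b_{\psi,U}\in\Psi^2(V)$. By Lemma \ref{products}(ii), both $(1,U/p^{c'})$ and $(1,U/p^{c'-1})$ occur in the $|\Gamma|$-th convolution power of $b_{\psi,U}$. This power lies in $\Psi^3(V)$. Hence $\one_{U/p^s}\in\Psi^4(V)$.
\end{proof}

\subsection{Admissible pairs}\label{admissible}
Fix a circulant graph of order $n$, with its sequence $V_0\subseteq V_1\subseteq\dots$. Call a pair \high{initial} if it occurs in $V_0$. Let $\cL$ be the closure under $\gcd$ and $\lcm$ of the union of the intervals of all initial pairs. It contains $1$ and $n$. Call a pair \high{admissible} if its interval is contained in $\cL$. From now on we use rule (T) only to derive admissible pairs.

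By distributivity, every member of $\cL$ is an $\lcm$ of $\gcd$s of generators. So Lemma \ref{phi} and Proposition \ref{extract} show that, for $t_0:=25\lceil\log n\rceil$,
\begin{equation}\label{t0}
V_{t_0}\text{ contains the functions of all initial pairs and all }\one_d\text{ with }d\in\cL.
\end{equation}

We will often use the following observation:
\begin{equation}\label{merge}
\text{if }[L_1,U]\subseteq\cL\text{ and }[L_2,U]\subseteq\cL,\text{ then }[\gcd(L_1,L_2),U]\subseteq\cL.
\end{equation}
Indeed, each $d$ in the last interval is $\gcd(\lcm(d,L_1),\lcm(d,L_2))$. Hence (P) derives admissible pairs from admissible pairs. By duality, with $\cL$ replaced by $\{n/d:d\in\cL\}$, so does (C).

\begin{lemma}\label{closed}
Let $\cB$ be a set of admissible pairs that contains the initial pairs and is closed under (T), and under (P) and (C) with two premises. Then $V_\infty$ is contained in the span of the functions of $\cB$.
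\end{lemma}
\begin{proof}
The span contains $V_0$, so we have to show that it is closed under both products. By duality it suffices to treat the pointwise product.

Let $(\chi,U),(\psi,U')\in\cB$ and $W=\gcd(U,U')$. The product of their functions is supported on the subgroup of order $W$. It is zero unless $(\chi,W)$ and $(\psi,W)$ are pairs equivalent to the two given ones, and in that case it equals $b_{\chi,W}b_{\psi,W}$. The interval of $(\chi,W)$ consists of the numbers $\gcd(d,W)$ with $d$ in the interval of $(\chi,U)$. So $(\chi,W)$ is admissible and lies in $\cB$ by (T). The same holds for $(\psi,W)$, and (P) gives $(\chi\psi,W)\in\cB$.

The pairs $(\chi\psi,W/e)$ appearing in Lemma \ref{products}(i) are equivalent to $(\chi\psi,W)$. Their intervals lie in $[W/\lcm(\cond\chi,\cond\psi),W]$, so they are admissible by \eqref{merge}. Hence they belong to $\cB$.
\end{proof}

The lattice $\cL$ may have $d(n)$ elements. The next lemma shows that only a few of them need to be watched. For a prime $\ell$, an \high{$\ell$-character} is a character whose order is a power of $\ell$.

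\begin{lemma}\label{count}
For every prime $\ell$ there is a set $\cK_\ell\subseteq\cL$ with $|\cK_\ell|\leq5D(n)$ such that every admissible pair $(\chi,U)$ with an $\ell$-character $\chi$ is equivalent to an admissible pair $(\chi,U')$ with $U'\in\cK_\ell$.
\end{lemma}
\begin{proof}
A \emph{step} is a prime power $s>1$ dividing $n$. For steps $s,s'$ write $s\preceq s'$ if every member of $\cL$ divisible by $s'$ is divisible by $s$. Two powers of the same prime are always comparable. An interval $[L,U]\subseteq\cL$ \emph{realizes} the set of steps that divide $U$ but not $L$. For a set $\Sigma$ of steps, let $\Sigma_p$ be the set of powers of $p$ in $\Sigma$. We claim:

\emph{$\Sigma$ is realizable if and only if every $\Sigma_p$ is realizable and any two steps of different primes in $\Sigma$ are incomparable.}

If $[L,U]$ realizes $\Sigma$, then a subinterval realizes $\Sigma_p$. For $s,s'\in\Sigma$ belonging to different primes, $\lcm(L,s')\in\cL$ is divisible by $s'$ but not by $s$. This proves one direction.

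Conversely, for $\Sigma_p\neq\emptyset$ let $M_p$ be the least member of $\cL$ divisible by $\max\Sigma_p$. Take an interval realizing $\Sigma_p$ and form the $\gcd$ of each of its members with $M_p$. This shows that $[M_p/p^{|\Sigma_p|},M_p]$ lies in $\cL$ and realizes $\Sigma_p$. By incomparability, $M_p$ is not divisible by any step in $\Sigma\setminus\Sigma_p$. So the $\lcm$s of one member from each of these intervals form an interval that realizes $\Sigma$. This proves the claim.

A \emph{frame} is a realizable set $\Sigma$ with $|\Sigma_p|\leq1$ for all $p\neq\ell$. A frame $\Sigma'$ \emph{extends} $\Sigma$ if $\Sigma\subseteq\Sigma'$ and either $\Sigma_\ell=\emptyset$ or $\max\Sigma_\ell=\max\Sigma'_\ell$. This is a partial order. For each maximal frame choose a realizing interval, and let $\cK_\ell$ be the set of upper ends of these intervals.

If $(\chi,U)$ is admissible and $\chi$ is an $\ell$-character, then its interval realizes a frame by Lemma \ref{conductor}. Let $[L',U']$ be the interval chosen for a maximal extension of this frame. Then $\nu_p(U')=\nu_p(U)$ for all $p\mid\cond\chi$, and $\cond\chi$ divides $U'/L'$. So $(\chi,U')$ is admissible and equivalent to $(\chi,U)$.

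It remains to count the maximal frames. Write such a frame as $\Sigma_\ell\cup Z_1\cup Z_2$, where $Z_1$ contains the steps of the primes $p\neq\ell$ with $a_p\geq5$, and $Z_2$ those of the primes $p\neq\ell$ with $a_p\leq4$. Let $w$ be the sum of the exponents $a_p$ of the latter primes. Fix $Z_1$, and fix $\max\Sigma_\ell$ or the information that $\Sigma_\ell$ is empty. There are at most $(a_\ell+1)\prod_{p\neq\ell,\,a_p\geq5}(a_p+1)$ ways to do so. The remaining candidates for $\Sigma_\ell$ are nested, because $\Sigma_\ell$ consists of consecutive powers of $\ell$. So by maximality the frame is determined by $Z_2$.

Let $Y$ be the set of steps $s$ of primes $p\neq\ell$ with $a_p\leq4$ such that $\{s\}$ is realizable and $s$ is incomparable with all steps in $\Sigma_\ell\cup Z_1$. By the claim and by maximality, $Z_2$ is a maximal set of pairwise incomparable elements of $Y$. As $\Sigma_\ell$ varies, the sets $Y$ are nested, so there is at most one of each size $i\leq w$. By the theorem of Moon and Moser \cite{MM65}, a graph with $i$ vertices has at most $3^{i/3}$ maximal independent sets. Hence there are at most $\sum_{i\leq w}3^{i/3}<3.3\cdot3^{w/3}$ possibilities for $Z_2$.

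Finally, $\min\{a+1,3^{a/3}\}$ equals $3^{a/3}$ for $a\leq4$ and $a+1$ for $a\geq5$, and it is always at least $(a+1)/1.5$. So the number of maximal frames is at most $3.3\cdot1.5\cdot D(n)<5D(n)$.
\end{proof}

\subsection{Steps of 2-WL}
For $t_0\leq t\leq\infty$ let $\cB_t$ be the set of admissible pairs whose function lies in $V_t$. By \eqref{t0}, Lemma \ref{rules} applies to every derivation from $\cB_t$. For $U\in\cL$ let $H_t(U)$ be the group generated by the characters $\chi$ with $(\chi,U)\in\cB_t$, and let $H_t(U)_\ell$ be its Sylow $\ell$-subgroup. Rule (P) gives
\begin{equation}\label{group}
\chi\in H_t(U)\quad\Longrightarrow\quad(\chi,U)\in\cB_{t+1}.
\end{equation}
We measure progress by the growth of these groups. Put $\epsilon_\ell:=\sum_{p\mid n}\nu_\ell(p-1)$. If $\ell\nmid n$, there are only $\ell^{\epsilon_\ell}$ $\ell$-characters. If $\ell\mid n$ there may be many more, but little room for growth is left after logarithmically many rounds.

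\begin{lemma}\label{index}
Let $t_1:=t_0+\lceil\log n\rceil+3$, let $p\mid n$ be prime and let $U\in\cL$. Then the index of $H_{t_1}(U)_p$ in $H_\infty(U)_p$ is at most $p^{2\epsilon_p+2}$.
\end{lemma}
\begin{proof}
Put $\epsilon=\epsilon_p$ and $j=\nu_p(U)$. Choose $\chi\in H_\infty(U)_p$ for which $c=\nu_p(\cond\chi)$ is maximal. Then $|H_\infty(U)_p|\leq p^{c+\epsilon}$, so we may assume $c':=c-\epsilon\geq3$.

The \emph{$p$-range} of a pair with ends $L'$ and $U'$ is the set of integers from $\nu_p(L')$ to $\nu_p(U')$. If $p$ divides the conductor of the conclusion of a rule, then the $p$-range of the conclusion is contained in that of a premise. By Lemma \ref{closed} and linear independence, $(\chi,U)$ is derivable from the initial pairs. Hence there is an initial pair $(\chi_0,U_0)$ whose $p$-range $\{i_0,\dots,j_0\}$ contains $\{j-c,\dots,j\}$.

Apply (C) to $p^{j_0-j}\leq n$ copies of $(\chi_0,U_0)$. We obtain a pair $(\chi_1,U_1)$ with the same lower end. By Lemma \ref{conductor} we have $\nu_p(\cond\chi_1)=j-i_0\geq c$, and so $\nu_p(U_1)=j$. Let $m$ be the largest divisor of $|\Gamma|$ prime to $p$, and put $s=j-i_0-c'\geq\epsilon$. Rule (P) gives $(\psi,U_1)$ with $\psi=\chi_1^{mp^s}$. Since $s\geq\epsilon$, the components of $\psi$ at all primes other than $p$ are trivial. So $\psi$ is a $p$-character of conductor $p^{c'}$, by Lemma \ref{conductor}.

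The pair $(\psi,U)$ is equivalent to $(\psi,U_1)$. It is admissible because its interval lies in that of $(\chi,U)$. So (T) derives it, and by Lemma \ref{rules} the three derivations together take at most $\lceil\log n\rceil+3$ rounds. Thus $\psi\in H_{t_1}(U)_p$. The order of $\psi$ is at least $p^{c-\epsilon-2}$, and the bound follows.
\end{proof}

\begin{proof}[Proof (Theorem \ref{upper})]
Consider the groups $H_t(U')_\ell$ for all primes $\ell$ and all $U'\in\cK_\ell$. By Lemmas \ref{count} and \ref{index}, the total number of times that one of them grows after time $t_1$ is at most
$$5D(n)\Bigl(\sum_\ell2\epsilon_\ell+\sum_{\ell\mid n}2\Bigr)=10D(n)\lambda(n).$$
So there is a $t$ with $t_1\leq t\leq t_1+70D(n)\lambda(n)$ such that none of them changes between times $t$ and $t+7$.

Let $U\in\cL$ and $\chi\in H_{t+5}(U)_\ell$. Then $(\chi,U)\in\cB_{t+6}$ by \eqref{group}. By Lemma \ref{count} and (T), an equivalent pair $(\chi,U')$ with $U'\in\cK_\ell$ lies in $\cB_{t+7}$. Hence $\chi\in H_{t+7}(U')_\ell=H_t(U')_\ell$. Going back, we get $(\chi,U')\in\cB_{t+1}$ and $(\chi,U)\in\cB_{t+2}$. As $\ell$ was arbitrary, $H_{t+5}(U)=H_{t+2}(U)$ for all $U\in\cL$.

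Now \eqref{group} gives $\cB_{t+5}=\cB_{t+3}$. A rule with at most two premises takes at most two rounds, so $\cB_{t+3}$ satisfies the hypotheses of Lemma \ref{closed}. Therefore $V_\infty\subseteq V_{t+3}$, and
$$r(n)\leq26\lceil\log n\rceil+70D(n)\lambda(n)+6.$$
The second bound of the theorem follows because $D(n)\geq\max_pa_p$, and hence $\log n\leq D(n)\log\rad(n)$.
\end{proof}

\begin{proof}[Proof (Corollary \ref{logn})]
For $n=p^a$ we have $D(n)\log\rad(n)\leq(a+1)\log p\leq2\log n$. For almost all $n$ we have $\Omega(n)\leq1.1\ln\ln n$ by the Hardy-Ramanujan theorem, and $\Omega(\varphi(n))\leq(\ln\ln n)^2$ by Erd\H{o}s and Pomerance \cite{EP85}, where $\varphi$ is Euler's function. For these $n$,
$$D(n)\lambda(n)\leq3^{\Omega(n)/3}\bigl(\Omega(n)+\Omega(\varphi(n))\bigr)=o(\log n).$$
For the lower bound take the cycle, $S=\{\pm1\}$. By induction, every function in $V_t$ is constant on the elements at distance more than $2^t$ from $0$. Since $V_\infty$ separates all distances, we get $2^{r(n)}\geq\lfloor n/2\rfloor-1$. So
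\begin{equation}\label{cycle}
r(n)\geq\log n-2\qquad\text{for all }n\geq6.\qedhere
\end{equation}
\end{proof}

\section{Circulant graphs with slow refinement}\label{lowersec}
\subsection{General constructions}
In this section we let 2-WL simulate a process in which vectors over a finite field spread through a grid.

Fix a prime $\ell$. A \high{chain} of length $a$ is a sequence $(p_1,\dots,p_a)$ of primes congruent to $1$ modulo $\ell$, not necessarily distinct. Its \high{value} is $p_1\cdots p_a$.

\begin{definition}
We say that $n$ \high{carries the grid} $[q]^K$ over $\F_\ell$, where $[q]=\{1,\dots,q\}$ and $q\geq2$, if the following holds. The number $n$ is the product of a number $n_0$ and the values of some chains, all these factors being pairwise coprime. Moreover the chains are divided into $K$ groups, and in each group the product of the lengths is at least $q$.
\end{definition}

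A \emph{position} of a group is a choice of an index $j\in\{1,\dots,a\}$ in each of its chains. We identify $q$ of the positions of each group with $[q]$. A \high{cell} $z\in[q]^K$ then selects an index in every chain.

A \high{configuration} $X$ assigns a subspace $X_z\subseteq\F_\ell^K$ to each cell $z$. Its successor $X^+$ is defined by
$$X^+_z:=\operatorname{span}\{v: v\in X_{z'}\text{ for some cell }z'\text{ that agrees with }z\text{ on }\supp v\}.$$
So a vector spreads along the coordinates in which it vanishes. A \high{full} vector, meaning one without zero entries, does not move.

\begin{definition}
A \high{relay} of length $M$ consists of distinct cells $z_0,\dots,z_M$, full vectors $e_0,\dots,e_M$ and non-zero vectors $v_0,\dots,v_M$ that are not full. We require for all $t<M$ that $v_{t+1}\in\langle e_t,v_t\rangle$ and that $z_t$ and $z_{t+1}$ agree on $\supp v_{t+1}$. Its configuration $X^0$ is given by $X^0_{z_0}=\langle e_0,v_0\rangle$, by $X^0_{z_t}=\langle e_t\rangle$ for $t\geq1$, and by $X_z^0=0$ for all other cells. We put $X^{t+1}:=(X^t)^+$.
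\end{definition}

\begin{lemma}\label{realize}
Suppose that $n$ carries the grid $[q]^K$ over $\F_\ell$, and that a relay satisfies $v_M\notin X^{t^*}_{z_M}$. Then 2-WL needs more than $t^*/2-1$ rounds on some circulant graph of order $n$. If $\ell$ is odd, this graph is undirected.
\end{lemma}
\begin{proof}
For every prime $p$ in a chain fix a character $\theta_p$ of order $\ell$ and conductor $p$. Consider one chain $(p_1,\dots,p_a)$, and put $h_j=p_1\cdots p_j$ and $h_0=1$. For $1\leq j\leq a$ and $x\in\F_\ell$ define subspaces of $\C[\Z_{h_a}]$ by
$$E^{j,0}:=\operatorname{span}\{\one_{h_0},\dots,\one_{h_a}\},\qquad E^{j,x}:=\C\,b_{\theta_{p_j}^x,h_j}\quad(x\neq0).$$
For $x\neq0$ the support of $b_{\theta_{p_j}^x,h_j}$ is the difference of the subgroups of orders $h_j$ and $h_{j-1}$. Together with Lemma \ref{products}(i) this shows, for the pointwise product, that
\begin{equation}\label{chainrule}
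E^{j,x}E^{j,y}\subseteq E^{j,x+y},\qquad E^{j,x}E^{j',y}=0\quad\text{if }j\neq j'\text{ and }x,y\neq0.
\end{equation}
By \eqref{fourier}, the Fourier transform maps these spaces to those of the reversed chain, with $x$ replaced by $-x$. So \eqref{chainrule} also holds for convolution.

A cell $z$ and a vector $v\in\F_\ell^K$ assign to each chain an index $j$ and a scalar $x$, namely the entry of $v$ that belongs to the group of the chain. Let $E(z,v)\subseteq\C[G]$ be the tensor product of the corresponding spaces $E^{j,x}$ and of $\operatorname{span}\{\one_1,\one_{n_0}\}\subseteq\C[\Z_{n_0}]$. It contains the basis element $b(z,v):=b_{\chi,U}$ with $\chi=\prod\theta_{p_j}^x$ and $U=\prod h_j$, both products being taken over all chains. Each $E(z,v)$ is spanned by basis elements. Two spaces $E(z,v)$ and $E(z',v')$ are equal if $v=v'$ and $z$ agrees with $z'$ on $\supp v$, and otherwise they share no basis element.

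For a configuration $X$ put $E(X):=\sum_z\sum_{v\in X_z}E(z,v)$. By \eqref{chainrule}, a product of several spaces $E(z^{(i)},v^{(i)})$, of either kind, vanishes unless some cell $z$ agrees with every $z^{(i)}$ on $\supp v^{(i)}$. In that case it lies in $E(z,\sum_iv^{(i)})$. Therefore
\begin{equation}\label{dominate}
\Pw(E(X))\subseteq E(X^+)\qquad\text{and}\qquad\Cv(E(X))\subseteq E(X^+).
\end{equation}

Let $O(z)$ be the common support of the functions $b(z,v)$ with $v$ full. These sets are pairwise disjoint and do not contain $0$. For $g\in O(z)$ the map $v\mapsto b(z,v)(g)$ is a character of the additive group $\F_\ell^K$. We choose the connection set
$$S:=\bigcup_{t=0}^M\{g\in O(z_t): b(z_t,v)(g)=1\text{ for all }v\in X^0_{z_t}\}.$$
If $\ell$ is odd, then $\theta_p(-1)=1$ for all $p$, and so $S=-S$. By orthogonality of characters,
\begin{equation}\label{connection}
\one_S=\sum_{t=0}^M\frac1{|X^0_{z_t}|}\sum_{v\in X^0_{z_t}}\one_{O(z_t)}\,b(z_t,v).
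\end{equation}
The function $\one_{O(z)}b(z,v)$ lies in $E(z,v)$, and the coefficient of $b(z,v)$ in it is $1$. Hence $\one_S$ and $\one_{-S}$ lie in $E(X^0)$. Now \eqref{dominate} gives $V_0\subseteq E(X^1)$ and, by induction, $V_t\subseteq E(X^{2t+1})$.

On the other hand, the summands of \eqref{connection} with $v\neq0$ belong to pairwise different spaces $E(z,v)$. So the pairs of $b(z_0,v_0)$ and of all $b(z_t,e_t)$ occur in $\one_S$. By Proposition \ref{extract}, $V_\infty$ contains these functions. It also contains $\one_d$ for every $d$ in the interval of the pair of $b(z_t,e_t)$, and this interval includes both ends of the pair of any $b(z_t,v)$. Thus Lemma \ref{rules} applies. If $b(z_t,v_t)\in V_\infty$ and $t<M$, then (P) gives $b(z_t,v_{t+1})\in V_\infty$, and (T) gives $b(z_{t+1},v_{t+1})\in V_\infty$. Hence $b(z_M,v_M)\in V_\infty$.

If $V_r=V_\infty$, then $b(z_M,v_M)\in E(X^{2r+1})$. This implies $v_M\in X^{2r+2}_{z_M}$, and so $2r+2>t^*$.
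\end{proof}

\subsection{A long relay}
We now construct a relay whose length is comparable to the number of cells and which has no shortcuts. The danger is that two vectors meet in a cell outside the relay and produce new ones. We keep them apart by choosing the cells at random.

\begin{proposition}\label{long}
Let $K\geq6$ be even, let $\ell\geq K-2$ be prime and let $q\geq4K^5$. If $n$ carries the grid $[q]^K$ over $\F_\ell$, then 2-WL needs at least $q^{K-4}/(8K^4)-2$ rounds on some undirected circulant graph of order $n$.
\end{proposition}
\begin{proof}
Put $m=K/2$ and $M=\lfloor q^{K-4}/(4K^4)\rfloor$. Split the $K$ coordinates into sets $B_0,\dots,B_{m-1}$ of size two, with indices read modulo $m$. Let $\cP_t$ be the partition of the coordinates into $B_t$, $B_{t+1}$ and $K-4$ singletons.

\emph{The vectors.} Let $v_0$ be any vector whose zero set is $B_0$. Suppose that $v_t$ has zero set $B_t$. Since $\ell\geq K-2$, there is a vector $\rho\in\F_\ell^K$ that vanishes on $B_t$ and whose level sets are the blocks of $\cP_t$. Choose a full vector $e_t$ such that $v_t$ is the entrywise product of $\rho$ and $e_t$, and put $\Pi_t=\langle e_t,v_t\rangle$. The zero set of $v_t-xe_t$ is the level set $\{\rho=x\}$. So every non-zero vector in $\Pi_t$ is full or has a block of $\cP_t$ as its zero set. For each $C\in\cP_t$, the vectors in $\Pi_t$ that vanish on $C$ form a line $W(t,C)$. Let $v_{t+1}$ span $W(t,B_{t+1})$.

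\emph{The cells.} We will choose $z_0,\dots,z_M$ so that $z_{t-1}$ and $z_t$ agree outside $B_t$. For $C\in\cP_t$ let the \emph{cube} $Q(t,C)$ be the set of cells that agree with $z_t$ outside $C$. We identify $(t-1,B_t)$ with $(t,B_t)$, since they have the same cube and the same line $W$. We want the following separation property:
\begin{itemize}
\item[$(*)$] If $s<t$, $C\in\cP_s$ and $C'\in\cP_t$, then $Q(s,C)\cap Q(t,C')=\emptyset$, except when $t=s+1$ and $B_t\in\{C,C'\}$, or when $t=s+2$, $C=B_{s+1}$ and $C'=B_{s+2}$.
\end{itemize}
For $-m<u\leq M$ choose $w_u\in[q]^{B_u}$ independently and uniformly at random. Let $z_t$ be the cell that equals $w_u$ on $B_u$ for $t-m<u\leq t$. For each non-exceptional choice of $s,t,C,C'$ consider the bad event that the two cubes meet. This happens exactly when $z_s$ and $z_t$ agree outside $C\cup C'$.

If $t-s\geq m$, the two cells are independent and the event has probability at most $q^{4-K}$. If $t-s<m$, then $z_t$ is independent of $z_s$ on the set $B=B_{s+1}\cup\dots\cup B_t$. The event then has probability at most $1/q$, because $B\not\subseteq C\cup C'$:
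\begin{itemize}
\item For $t=s+1$ the set $B=B_t$ is a block of both partitions, and it is disjoint from $C$ and $C'$.
\item For $t=s+2$, covering $B$ requires $\{C,C'\}=\{B_{s+1},B_{s+2}\}$. As $m\geq3$, the set $B_{s+2}$ is not a block of $\cP_s$, so this is the exceptional case.
\item For $t\geq s+3$ we have $|B|\geq6>|C\cup C'|$.
\end{itemize}
Hence the bad events involving a given $z_t$ have total probability at most $K^2(K/q+Mq^{4-K})\leq1/(2K^2)$. Each event depends on at most $K$ of the variables $w_u$, and each variable influences at most $m$ of the cells $z_t$. So the events that share a variable with a given event, this one included, have total probability at most $Km/(2K^2)=1/4$. Under this condition the Lov\'asz Local Lemma shows that all bad events can be avoided (apply \cite[Lemma 5.1.1]{AS16} with weights equal to twice the probabilities). We fix cells that satisfy $(*)$.

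We draw two conclusions.
\begin{itemize}
\item[(1)] If $z_u\in Q(s,C)$ and $u\neq s$, then $|u-s|=1$ and $C=B_{\max(s,u)}$. To see this, apply $(*)$ to $Q(s,C)$ and a cube $Q(u,C')$ with $C'$ a singleton. In particular $W(s,C)\subseteq\Pi_u$. Taking $C$ to be a singleton also shows that the cells $z_t$ are distinct, so we have a relay.
\item[(2)] A cell outside the relay lies in at most one cube, up to our identification. Indeed, in each exceptional case of $(*)$ the identification turns both cubes into cubes with the same index $u$, and two different cubes with index $u$ meet only in $z_u$.
\end{itemize}

\emph{The spreading process.} Define a configuration $Y^t$ as follows. Put $Y^t_{z_s}=\Pi_s$ for $s\leq t$ and $Y^t_{z_s}=\langle e_s\rangle$ for $s>t$. For a cell $z$ outside the relay put $Y^t_z=W(s,C)$ if $z\in Q(s,C)$ for some $s\leq t$, and $Y_z^t=0$ otherwise. This is well defined by (2).

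We claim that $(Y^t)^+_z\subseteq Y^{t+1}_z$ for all $z$. Full vectors do not move. Any other non-zero vector of $Y^t$ belongs to a line $W(s,C)$ with $s\leq t$ and is located in a cell of $Q(s,C)$. It spreads exactly to the cells of $Q(s,C)$. At those outside the relay it is already present in $Y^t$. If such a cell is $z_u$, then by (1) we have $u\leq t+1$ and the vector lies in $\Pi_u=Y^{t+1}_{z_u}$. This proves the claim.

By induction $X^t_z\subseteq Y^t_z$ for all $t$ and $z$. In particular $v_M\notin X^{M-1}_{z_M}$. The prime $\ell\geq4$ is odd, so Lemma \ref{realize} gives an undirected graph that needs more than $(M-1)/2-1\geq q^{K-4}/(8K^4)-2$ rounds.
\end{proof}

\begin{proof}[Proof (Theorem \ref{lower}(a))]
Here $D(n)=3^{k/3}$. Let $q=3^h$ be the least power of $3$ with $q\geq4k^5$, and put $K=2\lfloor k/(6h)\rfloor$. For large $k$ we have $6\leq K\leq k$. Arrange $3hK$ of the primes into $K$ groups, each consisting of $h$ chains of length three. Then $n$ carries $[q]^K$ over $\F_\ell$. Since $hK\geq k/3-2h$ and $q\leq12k^5$, we have $q^{K-4}\geq D(n)q^{-6}\geq D(n)/(12k^5)^6$. For large $k$, Proposition \ref{long} gives at least $D(n)/k^{35}$ rounds.
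\end{proof}

\begin{proof}[Proof (Theorem \ref{maxorder})]
Let $n\leq N$ and $y=\ln N/(\ln\ln N)^3$. The primes $p\leq y$ contribute at most $(1+\log N)^y=3^{o(\ln N/\ln\ln N)}$ to $D(n)$. The exponents of the other primes add up to at most $\ln N/\ln y=(1+o(1))\ln N/\ln\ln N$. So the upper bound follows from Theorem \ref{upper}.

For the lower bound fix an even $K\geq6$ and a prime $\ell\geq K-2$. Let $n$ be the product of the first $k$ primes congruent to $1$ modulo $\ell$, with $k$ maximal subject to $n\leq N$. By the prime number theorem for arithmetic progressions, $k=(1+o(1))\ln N/\ln\ln N$. Chains of length three show that $n$ carries $[q]^K$ with $q=3^{\lfloor k/(3K)\rfloor}$. For large $N$, Proposition \ref{long} gives an undirected graph of order $n$ that needs $3^{(1-4/K-o(1))k/3}$ rounds. Since $K$ can be arbitrarily large, the theorem follows.
\end{proof}

\begin{remark}
A bounded number of primes is already enough for superlogarithmic behavior. Fix an even $K\geq6$ and distinct primes $p_1,\dots,p_K$ congruent to $1$ modulo a prime $\ell\geq K-2$. Then $n=(p_1\cdots p_K)^a$ carries $[a]^K$. As $a\to\infty$, the number $r(n)$ therefore lies between constant multiples of $(\log n)^{K-4}$ and $(\log n)^K$.
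\end{remark}

\subsection{A lower bound for every order}
For general $n$ we can only count on $\ell=2$. Here we use a two-dimensional grid.

\begin{lemma}\label{staircase}
If $n$ carries the grid $[q]^2$ over $\F_2$, then $r(n)>q/2-2$.
\end{lemma}
\begin{proof}
Let $z_0,\dots,z_{2q-2}$ be the cells $(1,1),(2,1),(2,2),(3,2),\dots,(q,q)$. Put $e_t=(1,1)$ for all $t$, $v_t=(1,0)$ for even $t$ and $v_t=(0,1)$ for odd $t$. This is a relay.

Let $Y^t_{(x,y)}$ be spanned by $(1,1)$ if $|x-y|\leq1$, by $(1,0)$ if $x\leq t+1$, and by $(0,1)$ if $y\leq t+1$. If $(1,0)\in Y^t_{(x,y)}$ then $x\leq t+2$, and if $(0,1)\in Y^t_{(x,y)}$ then $y\leq t+2$. So $(Y^t)^+_z\subseteq Y^{t+1}_z$ for all $z$, and hence $X^t_z\subseteq Y^t_z$. In particular $X^{q-2}_{(q,q)}$ does not contain $(1,0)$, and Lemma \ref{realize} applies with $t^*=q-2$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{lower}(b))]
Let $n'$ be the odd part of $n$, so that $d(n')\geq d(n)/(1+\log n)$. Every odd prime with $a_p\geq2$ gives a chain $(p,\dots,p)$ of length $a_p\geq\sqrt{a_p+1}$. The odd primes with $a_p=1$ can be paired into chains of length two, with at most one left over. The product of all the lengths is at least $\sqrt{d(n')/2}$, and each length is at most $\log n$.

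Distribute the chains one at a time into two groups, always choosing the group whose product of lengths is smaller. In the end the two products differ by a factor of at most $\log n$. So the smaller product $q$ satisfies
$$q\geq\frac{(d(n')/2)^{1/4}}{(\log n)^{1/2}}\geq\frac{d(n)^{1/4}}{2(\log n)^{3/4}}.$$
We have $r(n)+2\geq q/2$, by Lemma \ref{staircase} if $q\geq2$ and trivially otherwise. We also have $r(n)+2\geq\log n$ by \eqref{cycle}. Multiplying the two bounds gives $(r(n)+2)^2\geq(d(n)\log n)^{1/4}/4$, which implies the claim for large $n$.
\end{proof}

\end{document}
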